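# A short proof of the Conlon–Lee theorem on subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_t$ be the 1-subdivision of $K_t$. We prove that $\mathrm{ex}(n,H_t)\le 18t\,n^{3/2-1/(4t-6)}$ for all $n\ge1$ and $t\ge3$. This gives the theorem of Conlon and Lee with Janzer's exponent and an explicit constant. The proof consists of one double count and a greedy embedding. It does not regularise the host graph or divide pairs of vertices into light and heavy ones.

## 1. Introduction

Write $\mathrm{ex}(n,H)$ for the maximum number of edges in an $n$-vertex graph with no copy of $H$. Let $H_t$ be the graph obtained from $K_t$ by replacing its edges with internally disjoint paths of length two. The $t$ original vertices are its *branch vertices*.

**Previous results.** Füredi [7] proved that $\mathrm{ex}(n,H)=O(n^{3/2})$ whenever $H$ is bipartite with maximum degree two on one side. Alon, Krivelevich and Sudakov [1] reproved this, and showed that $\mathrm{ex}(n,H_t)=O(tn^{3/2})$ with an absolute implied constant. Answering a question of Erdős [4], Conlon and Lee obtained a power saving.

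**Theorem 1** (Conlon–Lee [3, Theorem 1.3]). *For every $C_4$-free bipartite graph $H$ with maximum degree two on one side, there are $C,\delta>0$ such that $\mathrm{ex}(n,H)\le Cn^{3/2-\delta}$.*

Quantitatively, they proved $\mathrm{ex}(n,H_t)\le C_tn^{3/2-1/6^t}$ [3, Theorem 5.1]. Janzer [8] found a much simpler proof, which gives $\mathrm{ex}(n,H_t)\le C_tn^{3/2-1/(4t-6)}$; see [2] for extensions. To my knowledge, his is both the best exponent and the simplest proof previously known.

**What is new.** We give a simpler proof, from first principles, of the following statement.

**Theorem 2.** *For all integers $n\ge1$ and $t\ge3$,*
$$\mathrm{ex}(n,H_t)\le 18\,t\,n^{3/2-1/(4t-6)}.$$

The exponent is Janzer's. The contribution is the proof, which is compared with his in Section 4. The explicit constant, linear in $t$, is a by-product that I have not seen elsewhere. It means that Theorem 2 also contains the $O(tn^{3/2})$ bound of [1].

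*Theorem 2 implies Theorem 1.* Let $Q$ be the side of $H$ on which all degrees are at most two. Attach new leaves to vertices of $Q$ until each has degree exactly two. Since there is no $C_4$, no two vertices of $Q$ have the same pair of neighbours. The resulting graph is therefore the 1-subdivision of a simple graph, so $H\subseteq H_t$ for some $t\ge3$. ∎

## 2. The double count

Throughout, $t\ge3$ is an integer, while $d$ and $k$ are positive real numbers.

**Lemma 3.** *Let $F$ be an $H_t$-free bipartite graph with parts $U\ne\emptyset$ and $B$, in which every vertex of $U$ has degree at least $d$. Suppose that $k\ge t$ and $d|U|\ge 2k|B|$. Then for some $u\in U$ there is a family of at least $dk/t^2$ paths $ubv$, with distinct ends $v\in U\setminus\{u\}$, in which each $b\in B$ is used at most $k$ times.*

*Proof.* If a pair of vertices of $U$ has $c\ge1$ common neighbours, give it weight $1/c$. For a subset $S$ of a neighbourhood $N(b)$, where $b\in B$, let $w(S)$ be the total weight of the pairs in $S$.

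If $|S|=t$, then $w(S)>1$. Indeed, order the pairs in $S$ so that their numbers of common neighbours are $c_1\le c_2\le\cdots$. If $w(S)\le1$, then
$$\frac r{c_r}\le\frac1{c_1}+\dots+\frac1{c_r}\le1,$$
so $c_r\ge r$ for every $r$. We could then choose distinct common neighbours for the pairs in this order, obtaining a copy of $H_t$.

Now cut each $N(b)$ into disjoint *blocks* of size $m=\lceil k\rceil$, leaving fewer than $k$ vertices over. Blocks belonging to different vertices $b$ are counted separately. The sizes of all the blocks add up to at least $d|U|-k|B|\ge d|U|/2$. Averaging over the $t$-subsets of a block $S$ gives
$$w(S)\ge\binom m2\Big/\binom t2\ge\frac{m^2}{t^2}\ge\frac{k}{t^2}|S|.$$
Hence
$$\sum_{\text{blocks }S}w(S)\ge\frac{dk}{2t^2}|U|.$$

A pair of weight $1/c$ lies in at most $c$ blocks, so it contributes at most $1$ to this sum. Thus at least $dk|U|/(2t^2)$ different pairs lie in blocks, and some $u\in U$ shares a block with at least $dk/t^2$ other vertices $v$.

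For each such $v$, choose a block containing $u$ and $v$, and take the path $ubv$ through the vertex $b$ to which that block belongs. Since $u$ lies in at most one block of each $N(b)$, each $b$ is used at most $m-1<k$ times. ∎

## 3. The greedy embedding

*Proof of Theorem 2.* Put $\alpha=\frac{t-2}{2t-3}=\frac12-\frac1{4t-6}$. Suppose that an $H_t$-free graph has $N$ vertices and more than $18tN^{1+\alpha}$ edges. Take a bipartite subgraph with at least half the edges, and repeatedly delete vertices of degree less than $9tN^\alpha$. This cannot remove every edge. Call the remaining graph $G$ and its parts $A$ and $B$, where $n:=|A|\ge|B|$. Set
$$d=8tn^{\alpha},\qquad p=\frac{d^2}{4t^2n}=16\,n^{-1/(2t-3)}.$$
Every degree in $G$ is at least $d+t$.

Lemma 3, applied to $G$ with $U=A$ and $k=d/2$, gives at least $2pn$ distinct ends in $A$. So $p<1$. Also $p^{t-2}d/2=4t\cdot16^{t-2}$ and $p^{t-1}n=16^{t-1}n^\alpha\ge 2t^4n^\alpha$. Therefore
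$$t\le \frac{p^id}2\le \frac d2\quad\text{and}\quad p^{i+1}n\ge \frac{t^3d}4\qquad\text{for }0\le i\le t-2.\tag{1}$$

We add branch vertices one at a time. Each candidate for the next branch vertex carries a list of the subdividing vertices it would use.

**Claim.** *For each $0\le i\le t-1$ there are a copy $X$ of $H_i$ in $G$, with branch vertices $u_1,\dots,u_i\in A$, and a set $U\subseteq A\setminus V(X)$ of at least $p^in$ candidates, such that:*

- *(a) each $v\in U$ has a list of $i$ distinct vertices of $B\setminus V(X)$, the $j$th of which is adjacent to both $u_j$ and $v$;*
- *(b) no vertex is on more than $id/2$ lists.*

By (a), any candidate together with its list extends $X$ to a copy of $H_{i+1}$. So the case $i=t-1$ gives a copy of $H_t$, which is the desired contradiction.

For $i=0$, take $X$ empty, $U=A$ and all lists empty. Now suppose that the claim holds for some $i\le t-2$. Form $F$ from $G[U\cup B]$ by deleting the edges from each candidate to its own list. Every candidate still has degree at least $d$.

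Put $k=p^id/2$. Then $k\ge t$ by (1), and $d|U|\ge2kn\ge2k|B|$. Lemma 3 gives a candidate $u$ and at least
$$dk/t^2=2p^{i+1}n$$
paths $ubv$ in $F$ with distinct ends, using each $b$ at most $k\le d/2$ times.

Put $u_{i+1}=u$, and extend $X$ by $u$ and its list to a copy $X'$ of $H_{i+1}$. Keep as candidates only the ends $v$ of these paths. For each path $ubv$, append $b$ to the list of $v$. It was not already on that list, because $bv$ is an edge of $F$. Each vertex is now on at most $(i+1)d/2$ lists, which gives (b).

Finally, discard every candidate whose list meets $X'$, which gives (a). The graph $X'$ has at most $t^2/2$ vertices in $B$, each on at most $td/2$ lists. By (1), we discard at most $t^3d/4\le p^{i+1}n$ candidates, so at least $p^{i+1}n$ remain. This proves the claim and the theorem. ∎

## 4. Comparison and credit

Janzer's proof [8] has four steps.

1. Pass to an almost-regular balanced bipartite subgraph. This step is quoted from [3, Lemma 2.3], which combines the Erdős–Simonovits regularisation theorem [5, 9] with Chernoff's inequality.
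2. Bound the sum of the codegrees in every large set from below by convexity, quoting [3, Lemma 2.4].
3. Divide pairs into light and heavy according to codegree, and apply Turán's theorem in each neighbourhood to find many light pairs.
4. Greedily choose branch vertices so that all their pairs are light and no three have a common neighbour. This uses the maximum degree bound from step 1.

Our proof removes step 1 and replaces steps 2 and 3 with one double count. The blocks make both changes possible. They have equal size, so no convexity is needed. They also limit how often each subdividing vertex is used, so large degrees do no harm. In step 4, the lists make any condition on the codegrees of the branch vertices unnecessary. Sections 2 and 3 quote no other results and never assume that $n$ is large.

Three ideas are borrowed. Conlon and Lee [3] exploit the fact that every large set contains many pairs with a common neighbour. Finding these pairs inside individual neighbourhoods, and then embedding greedily in nested candidate sets, is Janzer's scheme [8]. The reciprocal-codegree weights, with the choice of common neighbours in increasing order of codegree, come from the argument of Alon, Krivelevich and Sudakov for dense graphs [1]; see also [6].

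**Remark.** In a bound valid for all $n$ and $t$, the factor $18t$ cannot be replaced by $o(t)$. For $n=\binom{t+1}2-1$, the graph $K_n$ has too few vertices to contain $H_t$, and it has $\Theta(tn^{3/2})$ edges.

## References

[1] N. Alon, M. Krivelevich and B. Sudakov, Turán numbers of bipartite graphs and related Ramsey-type questions, *Combin. Probab. Comput.* 12 (2003), 477–494.

[2] D. Conlon, O. Janzer and J. Lee, More on the extremal number of subdivisions, *Combinatorica* 41 (2021), 465–494.

[3] D. Conlon and J. Lee, On the extremal number of subdivisions, *Int. Math. Res. Not.* (2021); arXiv:1807.05008.

[4] P. Erdős, Problems and results in combinatorial analysis and graph theory, *Discrete Math.* 72 (1988), 81–92.

[5] P. Erdős and M. Simonovits, Some extremal problems in graph theory, in *Combinatorial Theory and its Applications I*, North-Holland, 1970, 377–390.

[6] J. Fox and B. Sudakov, Dependent random choice, *Random Structures Algorithms* 38 (2011), 68–99.

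[7] Z. Füredi, On a Turán type problem of Erdős, *Combinatorica* 11 (1991), 75–79.

[8] O. Janzer, Improved bounds for the extremal number of subdivisions, *Electron. J. Combin.* 26(3) (2019), P3.3; arXiv:1809.00468.

[9] T. Jiang and R. Seiver, Turán numbers of subdivided graphs, *SIAM J. Discrete Math.* 26 (2012), 1238–1255.
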